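\documentclass[english]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Naming an indiscernible sequence: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernikov and Simon proved that a dependent theory stays dependent when a small, dense, complete indiscernible sequence is named by a predicate. We give a short finite proof. It starts from the same results of Baldwin and Benedikt as the earlier proofs, and replaces the rest by one application of the Sauer--Shelah lemma.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an $NIP$ theory $T$ in a language $L$, a model $M$, and an indiscernible sequence $I\subseteq M$ whose order is dense and complete. Suppose that $I$ is small, that is, $M$ is $|I|^{+}$-saturated. Put $L_P=L\cup\{P\}$, where the unary predicate $P$ names $I$, and $T_P=Th(M,I)$. All formulas are evaluated in $(M,I)$ and may have parameters from $M$. The order of $I$ need not be definable.

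\begin{defn}
An $L_P$-formula is \emph{bounded} if it consists of an $L$-formula preceded by a string of quantifiers $(\exists z\in P)$ and $(\forall z\in P)$.

A finite set $C\subseteq I$ is a \emph{support} of a formula $\chi(b;\bar z)$ if, for tuples $\bar c$ from $I$, the truth value of $\chi(b;\bar c)$ depends only on the quantifier-free order type of $\bar c$ over $C$. A finite subset of $I$ containing a support is again a support.
\end{defn}

The starting point is the following result of Baldwin and Benedikt \cite{BB}.

\begin{thm}\label{thm:BB}
1) For every $L$-formula $\phi(y;\bar z)$ there is $k<\omega$ such that each instance $\phi(b;\bar z)$ has a support of size at most $k$.

2) Each $L_P$-formula is equivalent in $(M,I)$ to a bounded formula.
\end{thm}

\begin{rem}
Part 1) is \cite[Theorem 5.2]{BB}. For the independence of $k$ from $b$, see also Proposition 1.2 of \cite{Sim} and the comment after it. There $I$ is split into boundedly many convex classes, and by completeness their endpoints give a support. Part 2) is \cite[Theorem 3.3]{BB}, in the form explained in \cite[Section 3.1]{CS13}.
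\end{rem}

Baldwin and Benedikt left open whether $T_P$ is dependent. Chernikov and Simon proved that it is in \cite[Theorem 7]{CS09}. They later deduced this from a general theorem on dependent pairs \cite[Proposition 3.2]{CS13}, and then extended it to other order types \cite{CS15}. The proofs in \cite{CS09} and \cite{CS13} both start from Theorem \ref{thm:BB}, and their main task is to show that a quantifier $(\exists z\in P)$ preserves dependence. Both take an alternating $L_P$-indiscernible sequence with witnesses for $z$ at the even places, and fill in the odd places so as to keep indiscernibility. The first does this by following definable cuts along the sequence, and the second uses honest definitions.

In the next section we count instead. Over $N$ parameters, the witnesses can be moved into a single subset of $I$ of size polynomial in $N$. The move need not respect the formula under the quantifier, but it respects the bound on its VC-dimension, which is all that the Sauer--Shelah lemma requires. This argument takes place inside $(M,I)$, extracts no indiscernible sequence, and treats indiscernible sets and ordered sequences together. Like \cite{CS13}, it does not need Martin's Axiom, a standing assumption in \cite{CS09}.

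\section*{Dependence of $T_P$ by counting}

For a formula $\theta(x;y)$ and a set $B$ of $|y|$-tuples, write $\theta(a;B)=\{b\in B:\ \models\theta(a;b)\}$. The formula \emph{shatters} $B$ if every subset of $B$ has this form, and it is \emph{dependent} if for some $n\geq1$ it shatters no set of size $n$. Since shattering a set of size $n$ is a first-order condition, dependence can be checked in $(M,I)$.

We use the Sauer--Shelah lemma \cite{Sau,She} in the following form: \emph{a family of subsets of a finite set $X$ that shatters no $n$-element subset of $X$ has at most $(|X|+1)^{n-1}$ members.}

We begin by extending the bound on supports to the pair.

\begin{lem}\label{lem:support}
For every $L_P$-formula $\chi(y;\bar z)$ there is $k<\omega$ such that each instance $\chi(b;\bar z)$ has a support of size at most $k$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:BB}, we may assume that $\chi$ is obtained from an $L$-formula $\phi(y;\bar z,\bar w)$ by quantifying $\bar w$ over $P$, and $\phi(b;\bar z,\bar w)$ has a support $C$ of size bounded independently of $b$. Add to $C$ the endpoints of $I$, if there are any. By density, whenever $\bar c$ and $\bar c'$ have the same order type over $C$ and $d\in I$, there is $d'\in I$ such that $\bar cd$ and $\bar c'd'$ have the same order type over $C$. So $C$ remains a support as the quantifiers are added one at a time.
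\end{proof}

The main step is the following.

\begin{prop}\label{prop:count}
If the $L_P$-formula $\psi(x;y,z)$ is dependent, then so is
\[
\theta(x;y)=(\exists z\in P)\,\psi(x;y,z).
\]
\end{prop}

\begin{proof}
Fix $n\geq1$ such that $\psi$ shatters no set of $n$ pairs $(b,c)$. For $S\subseteq\{1,\dots,n\}$ put
\[
\chi_S(y_1,\dots,y_n;z_1,\dots,z_n)=\exists x\Big(\bigwedge_{i\in S}\psi(x;y_i,z_i)\wedge\bigwedge_{i\notin S}\neg\psi(x;y_i,z_i)\Big),
\]
and let $k$ be a bound from Lemma \ref{lem:support} for all these formulas.

Let $B$ be a set of $|y|$-tuples of size $N\geq1$. Taking a union of supports, we get a set $C\subseteq I$ with $|C|\leq k2^nN^n$ that is a support of $\chi_S(\bar b;\bar z)$ for every $S$ and every $\bar b\in B^n$. It divides $I\setminus C$ into at most $|C|+1$ intervals, each infinite by density. Call a set a \emph{grid} if it consists of $C$ and exactly $N$ points from each of these intervals. Any $N$ or fewer points of $I$ lie in some grid, and the increasing bijection between any two grids fixes $C$ pointwise. Fix one grid $J$.

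Given $a\in M^{|x|}$, choose for each $b\in\theta(a;B)$ a witness $c\in I$ with $\models\psi(a;b,c)$. Take a grid $J_a$ containing these witnesses, let $f_a:J\to J_a$ be the increasing bijection, and set
\[
F_a=\{(b,j)\in B\times J:\ \models\psi(a;b,f_a(j))\}.
\]
Then $\theta(a;B)$ is the projection of $F_a$ to $B$.

We claim that the family of all the sets $F_a$ shatters no $n$-element subset of $B\times J$. Suppose it shatters $\{(b_1,j_1),\dots,(b_n,j_n)\}$. Then for each $S$ there is $a$ such that $\models\psi(a;b_i,f_a(j_i))$ exactly when $i\in S$, and so $\models\chi_S(\bar b;f_a(\bar j))$. The tuples $f_a(\bar j)$ and $\bar j$ have the same order type over $C$, hence $\models\chi_S(\bar b;\bar j)$. As this holds for every $S$, the formula $\psi$ shatters the $n$ pairs $(b_i,j_i)$, contrary to the choice of $n$.

Now $|J|\leq|C|+(|C|+1)N=O(N^{n+1})$. By the Sauer--Shelah lemma, the number of sets $F_a$, and therefore the number of sets $\theta(a;B)$, is at most
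\[
(N|J|+1)^{n-1}=O\big(N^{(n+2)(n-1)}\big),
\]
with a constant depending only on $n$ and $k$. For large $N$ this is less than $2^N$, so $\theta$ shatters no set of size $N$.
\end{proof}

The theorem of Chernikov and Simon follows at once.

\begin{thm}\label{thm:main}
The theory $T_P$ is dependent.
\end{thm}

\begin{proof}
By part 2) of Theorem \ref{thm:BB} it suffices to treat bounded formulas. We use induction on the number of quantifiers over $P$, for all partitions of the free variables simultaneously. With no such quantifier we have an $L$-formula, which is dependent because $T$ is. Proposition \ref{prop:count} handles $(\exists z\in P)$. It also handles $(\forall z\in P)$, since negation preserves dependence.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:count} is quantitative. If $\psi$ has VC-dimension $d$, we can take $n=d+1$, so there are $O(N^{d(d+3)})$ sets $\theta(a;B)$ when $|B|=N$.
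\end{rem}

The grids rely on the order of $I$, so the argument does not recover the general theorem on dependent pairs.

\begin{question}
Can \cite[Theorem 2.4]{CS13}, where the predicate is an arbitrary set over which $T_P$ is $NIP$, also be proved by counting?
\end{question}

\section*{Acknowledgements}

Theorem \ref{thm:main} and the induction on bounded quantifiers are due to Chernikov and Simon \cite{CS09}. Lemma \ref{lem:support} also appears there in substance, as a consequence of \cite{BB}. Formulas like $\chi_S$ are a standard device: see \cite{CS15}, and the proof by Chernikov and Hempel of their composition lemma \cite[Lemma 3.23 and Theorem 3.24]{CH}, which combines such formulas with the Sauer--Shelah lemma for a different purpose. The contribution of this note is the proof of Proposition \ref{prop:count}.

\end{document}
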